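\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Ha}{\mathbb{H}^{2}}
\newcommand{\Ho}{\mathbb{H}^{3}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\wt}{\widetilde}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[A short count of essential surfaces]{A short proof of the Kahn--Markovic count of essential surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn and Markovic proved that, up to an exponential factor, a closed hyperbolic three manifold group has $g^{2g}$ commensurability classes of surface subgroups of genus at most $g$, and as many conjugacy classes. We deduce this in a short way from the existence of two quasifuchsian subgroups whose limit sets cross.
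\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M=\Ho/\Gamma$ is a closed hyperbolic 3-manifold, and all surfaces are orientable. Essential closed surfaces in $M$ are counted by means of the subgroups that they carry.

\begin{definition}
A surface subgroup of genus $g\ge 2$ is a subgroup of $\Gamma$ isomorphic to the fundamental group of a closed surface of genus $g$. Two such subgroups $Q$ and $Q'$ belong to the same commensurability class if, for some $\gamma\in\Gamma$, the group $Q\cap\gamma Q'\gamma^{-1}$ has finite index in $Q$ and in $\gamma Q'\gamma^{-1}$.
\end{definition}

The surface subgroups of genus at most $g$ fall into $s_1(M,g)$ commensurability classes and into $s_2(M,g)$ conjugacy classes. Our purpose is to give a simpler proof of the following theorem of Kahn and Markovic \cite{KM-count}.

\begin{theorem}\label{thm-main}
There are constants $c_1,c_2>0$, with $c_2$ determined by the injectivity radius of $M$, such that
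$$
(c_1g)^{2g}\le s_1(M,g)\le s_2(M,g)\le (c_2g)^{2g}
$$
for all sufficiently large $g$.
\end{theorem}

Bounds of the form $g^{cg}$ were first found by Masters \cite{Masters}, whose lower bound requires a totally geodesic surface that crosses itself. The lower bound in \cite{KM-count} goes back into the good pants construction of \cite{KM-immerse} to obtain two nearly geodesic surfaces that meet almost orthogonally along a closed geodesic. Covers of these are cut and reglued. A bending theorem shows that the new surfaces are quasifuchsian, an analysis of convex hulls shows that they are maximal, and the covers are counted by the character-theoretic results of M\"uller and Puchta \cite{MP}. Han, Rao and Wan \cite{HRW} recently followed the same plan for cusped manifolds.

We keep the idea of cutting and regluing covers, but we do it in a fixed negatively curved 2-complex whose fundamental group embeds in $\Gamma$. Any two quasifuchsian subgroups with crossing limit sets yield such a complex, so we need no pants, angles or quasiconformal estimates. In the complex our surfaces are totally geodesic. They are therefore essential, and the cover we started from can be read off from the limit set. We do not need them to be maximal, because a packing argument shows that only $O(g)$ of them lie in one commensurability class. Thus we can use arbitrary covers, and the pigeonhole principle supplies enough of those. For the upper bound we shorten the argument of \cite{Masters,KM-count} by counting generating sets in place of triangulations.

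Besides textbook facts about negative curvature, we quote three results: the existence of pleated surfaces, Scott's separability theorem for surface groups (Theorem \ref{thm-scott}), and the surface subgroup theorem (Theorem \ref{thm-km}). Some form of the last one is unavoidable, since the lower bound implies that surface subgroups exist. No result of \cite{KM-count} is used.

\section{The upper bound}

Let $s$ be the injectivity radius of $M$. Fix $g\ge2$, and put $a=\lceil 32/s^2\rceil$ and $N=ag$. In this section we find $c_2=c_2(s)$ such that
\begin{equation}\label{upper}
s_2(M,g)\le (c_2g)^{2g}
\end{equation}
for large $g$. The underlying idea, that a tree and $2g$ further edges determine a surface, comes from the closing remark of \cite[Section 2]{KM-count}.

\subsection{Walks and generating sets}

We postpone the proof of the next lemma to Section \ref{sec-walk}.

\begin{lemma}\label{lem-walk}
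Let $\Ha/Q$ be a closed hyperbolic surface of genus at most $g$ and injectivity radius at least $s$. There are points $y_1,\dots,y_N\in\Ha$ with $d(y_i,y_{i+1})\le 2s$, and a set of at most $2g$ generators of $Q$, such that each generator $q$ satisfies $d(y_i,qy_j)\le 2s$ for some $i,j$.
\end{lemma}

Choose a maximal $s$-separated subset of $M$, say with $m$ points, and let $V\subset\Ho$ be its preimage. Every point of $\Ho$ is within $s$ of $V$. Since $V$ is $s$-separated, a closed ball of radius $4s$ contains at most $b$ points of $V$, where $b$ depends only on $s$.

Let $Q<\Gamma$ be a surface subgroup of genus at most $g$. It is carried by a pleated surface \cite[Section 8.8]{Thurston}. This gives an action of $Q$ on $\Ha$ as a cocompact Fuchsian group, and a $Q$-equivariant 1-Lipschitz map $f:\Ha\to\Ho$. In particular $\Ha/Q$ has injectivity radius at least $s$. Apply Lemma \ref{lem-walk}, and pick $v_i\in V$ within $s$ of $f(y_i)$. Then $d(v_i,v_{i+1})\le 4s$, and $Q$ is generated by at most $2g$ elements of the set
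$$
Y=\{\gamma\in\Gamma:\ d(v_i,\gamma v_j)\le 4s\ \text{ for some } i,j\}.
$$

After conjugating $Q$ we may suppose that $v_1$ is one of $m$ fixed orbit representatives. This leaves at most $mb^N$ possible sequences $(v_i)$. For each of them $|Y|\le bN^2$, because $\Gamma$ acts freely on $V$. Hence
$$
s_2(M,g)\le mb^{N}\sum_{j=0}^{2g}\binom{bN^2}{j}\le mb^{ag}\Big(\frac{eba^2g}{2}\Big)^{2g}.
$$
As soon as $4^g\ge m$, this gives (\ref{upper}) with $c_2=ea^2b^{1+a/2}$.

\subsection{The proof of Lemma \ref{lem-walk}}\label{sec-walk}

Let $\Sigma=\Ha/Q$ have genus $h\le g$, and take a maximal $s$-separated subset of $\Sigma$. The open discs of radius $s/2$ about its points are embedded and disjoint, and each has area at least $\pi s^2/4$. So there are at most $16g/s^2$ points. They are the vertices of the graph dual to their Voronoi decomposition. We draw each edge of this graph as two geodesic segments that meet on a side of a Voronoi cell. The edges then have length at most $2s$, and the faces are discs.

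Let $\tau$ be a spanning tree. Since $\Sigma\setminus\tau$ is connected, as long as there are two or more faces some edge outside $\tau$ lies between two different faces. Delete this edge, merging the two discs into one. When a single face remains, Euler's formula shows that $2h$ edges are left outside $\tau$, and the remaining graph carries all of $\pi_1(\Sigma)$.

Lift $\tau$ to a tree $\wt\tau\subset\Ha$. Each of the $2h$ edges has a lift that joins $\wt\tau$ to a translate $q\wt\tau$, and these elements $q$ generate $Q$. A walk around $\wt\tau$ visits all of its vertices in fewer than $N$ steps. Let $y_1,\dots,y_N$ be the vertices visited, with the last one repeated as necessary. \qed

\section{Amalgams of quasifuchsian groups}\label{sec-amalgam}

\subsection{A negatively curved complex}

Let $S$ be a closed hyperbolic surface. Let $F$ be a non-empty compact hyperbolic surface, each component of which has non-empty geodesic boundary. Attach $F$ to $S$ by a map $\partial F\to S$ that sends each boundary circle at unit speed around a closed geodesic. These geodesics need not be simple, primitive or disjoint. We call the resulting length space $X=S\cup F$ a \emph{surface with flaps}.

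A small ball about a point of $S\subset X$ consists of a hyperbolic disc and finitely many half-discs, each glued to the disc along a diameter. By the gluing theorem and the Cartan--Hadamard theorem \cite[II.11.1, II.4.1]{BH}, the universal cover $\wt X$ is $\mathrm{CAT}(-1)$. We will use the following consequence \cite[II.4.14]{BH}.

\begin{itemize}
\item[$(*)$] If a map from a closed hyperbolic surface to $X$ is locally an isometric embedding, then it is $\pi_1$-injective and its lifts $\Ha\to\wt X$ are isometric embeddings.
\end{itemize}

The goal of this section is the following theorem.

\begin{theorem}\label{thm-model}
There exist a surface with flaps $X$, an identification of $\pi_1(X)$ with a subgroup of $\Gamma$, and a $\pi_1(X)$-equivariant quasi-isometric embedding $\phi:\wt X\to\Ho$.
\end{theorem}

We write $\Lambda(H)\subset\partial\Ho$ for the limit set of $H<\Gamma$. If $H$ is a quasifuchsian surface subgroup, then $\Lambda(H)$ is a Jordan curve and $H$ acts cocompactly on its convex hull. We need nothing else about such groups. The first of the two theorems below is the surface subgroup theorem, in the form recorded in \cite{BW}; see also \cite[Theorem 1.1]{CF}.

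\begin{theorem}[Kahn--Markovic \cite{KM-immerse}]\label{thm-km}
Any two distinct points of $\partial\Ho$ lie in different components of $\partial\Ho\setminus\Lambda(H)$ for some quasifuchsian surface subgroup $H<\Gamma$.
\end{theorem}

\begin{theorem}[Scott \cite{Scott}]\label{thm-scott}
Let $\Ha/J_0$ be a closed hyperbolic surface and let $K<J_0$ be finitely generated. Given a finite set $Z\subset J_0\setminus K$ and a compact set $P\subset\Ha/K$, there is a subgroup $J$ of finite index in $J_0$ such that $K\subset J$, $J\cap Z=\emptyset$, and $P$ projects injectively to $\Ha/J$.
\end{theorem}

\subsection{Combining two subgroups}

Fix $o\in\Ho$ and put $|\gamma|=d(o,\gamma o)$. The following lemma is known. The first part is standard (compare \cite{Short}), and the second is a case of Gitik's combination theorem \cite{Gitik} (see also \cite{BC}). We include the proof, which is short.

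\begin{lemma}\label{lem-comb}
Let $H_0,J_0<\Gamma$ be quasifuchsian surface subgroups, and let $K=H_0\cap J_0$.
\begin{enumerate}
\item The group $K$ is finitely generated. It is infinite if $\Lambda(H_0)$ meets $\Lambda(J_0)$.
\item There is $\rho>0$ with the following property. Let $H<H_0$ and $J<J_0$ be finite index subgroups containing $K$, such that $|\gamma|\ge\rho$ for all $\gamma\in(H\cup J)\setminus K$. Then $H*_KJ\to\Gamma$ is injective, and $\gamma\mapsto\gamma o$ is a quasi-isometric embedding of $H*_KJ$ in $\Ho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $(x|y)_p=\frac12\big(d(p,x)+d(p,y)-d(x,y)\big)$. There is $\delta>0$ such that, in $\Ho$, the points of $[p,x]$ and $[p,y]$ at distance $(x|y)_p$ from $p$ are within $\delta$ of each other, and
\begin{equation}\label{hyp}
\min\{(x|z)_p,(z|y)_p\}\le (x|y)_p+\delta .
\end{equation}
Let $A$ and $B$ be closed metric neighborhoods of the convex hulls of $\Lambda(H_0)$ and $\Lambda(J_0)$, both containing $o$. Let $W$ be the set of points within $\delta$ of both $A$ and $B$. It is closed, convex and $K$-invariant.

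We claim that $W$ lies within a bounded distance $D$ of $Ko$. Each $x\in W$ is within a fixed distance of $ho$ and of $jo$, for some $h\in H_0$ and $j\in J_0$. So $h^{-1}j$ takes finitely many values. Write each value once and for all as $h_0^{-1}j_0$, with $h_0\in H_0$ and $j_0\in J_0$. Then $\kappa=hh_0^{-1}=jj_0^{-1}$ lies in $K$, and $d(\kappa o,ho)=|h_0|$ is bounded. This proves the claim. It follows that $K$ acts cocompactly on $W$, so it is finitely generated. If the limit sets share a point, then $W$ contains the ray from $o$ to that point, so $K$ is infinite. This proves the first part.

Next we show that
\begin{equation}\label{corner}
(ho|jo)_o\le D\quad\text{if $h\in H_0$, $j\in J_0$, and $j$ is shortest in $Kj$.}
\end{equation}
Indeed, the point of $[o,jo]$ at distance $t=(ho|jo)_o$ from $o$ lies in $W$. So it is within $D$ of $\kappa o$ for some $\kappa\in K$, and $|j|\le|\kappa^{-1}j|\le D+|j|-t$. The same holds with $H_0$ and $J_0$ exchanged.

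Set $\rho=4(D+\delta)$. An element of $H*_KJ$ outside $K$ is a product $\gamma=\gamma_1\cdots\gamma_m$ whose factors lie alternately in $H\setminus K$ and $J\setminus K$. By moving elements of $K$ to the left, we arrange that $\gamma_i$ is shortest in $K\gamma_i$ for every $i\ge2$. Put $p_0=o$ and $p_i=\gamma_1\cdots\gamma_io$. By (\ref{corner}),
$$
(p_{i-1}|p_{i+1})_{p_i}=(\gamma_i^{-1}o|\gamma_{i+1}o)_o\le D\qquad(0<i<m).
$$
We check by induction that $(p_0|p_{i+1})_{p_i}\le D+\delta$. This is trivial for $i=0$. If it holds for $i-1$, then
$$
(p_{i-1}|p_0)_{p_i}=|\gamma_i|-(p_0|p_i)_{p_{i-1}}>D+\delta,
$$
and (\ref{hyp}) with $z=p_0$ gives it for $i$. Consequently
$$
d(p_0,p_{i+1})-d(p_0,p_i)\ge|\gamma_{i+1}|-2(D+\delta)\ge\tfrac12|\gamma_{i+1}|,
$$
and so $|\gamma|\ge\frac12\sum|\gamma_i|>0$. This proves injectivity. On $H$ and on $J$ word length is at most a constant times $|\cdot|$, by convex cocompactness. The last inequality extends this bound to $H*_KJ$, and the opposite bound holds for any orbit map.
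\end{proof}

\subsection{The proof of Theorem \ref{thm-model}}

Apply Theorem \ref{thm-km} twice, first to get a quasifuchsian surface subgroup $J_0$, and then to get another one, $H_0$, whose limit set separates two points of $\Lambda(J_0)$. The connected set $\Lambda(J_0)$ must meet $\Lambda(H_0)$, so $K=H_0\cap J_0$ is infinite and finitely generated. It has infinite index in $J_0$, since otherwise $\Lambda(J_0)=\Lambda(K)\subset\Lambda(H_0)$.

Realize $J_0$ as a Fuchsian group, and let $P$ be the convex core of $\Ha/K$. It is either a closed geodesic or a compact surface with non-empty geodesic boundary. By Theorem \ref{thm-scott} we can choose $H$ and $J$ as in the second part of Lemma \ref{lem-comb}, in such a way that $P$ embeds in $T=\Ha/J$.

Let $S$ be a closed hyperbolic surface with $\pi_1(S)=H$, and let $u:P\to S$ induce the inclusion of $K$ in $H$. By van Kampen's theorem, the space $S\cup_uT$ has fundamental group $H*_KJ$. Let $F$ be the completion of $T\setminus P$ in its path metric. Each component of $F$ is a compact hyperbolic surface with non-empty geodesic boundary, and $S\cup_uT$ is obtained by attaching $F$ to $S$ along homotopically non-trivial loops.

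Homotope these loops to closed geodesics, which does not change the homotopy type. The boundary lengths of a hyperbolic surface can be prescribed freely, so we may give $F$ a new hyperbolic metric in which each boundary circle has the length of the corresponding geodesic. The result is a surface with flaps $X$ such that $\pi_1(X)=H*_KJ$. Since $X$ is compact, $\wt X$ is equivariantly quasi-isometric to this group, and Lemma \ref{lem-comb} provides $\phi$. \qed

\section{The lower bound}\label{sec-lower}

Fix $X=S\cup F$ and $\phi$ as in Theorem \ref{thm-model}. We first build a closed surface in $X$ from each suitable cover of one fixed surface. We then show that few of these are commensurable, and finally we count the covers.

\subsection{Cutting and regluing covers}

Let $F_0$ be a component of $F$. Orient $S$ and $F_0$, and let $\beta_1,\dots,\beta_r$ be the oriented boundary circles of $F_0$.

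For each $i$, apply Theorem \ref{thm-scott} to the cyclic subgroup of $\pi_1(S)$ generated by the attaching loop of $\beta_i$, and to the core geodesic of the corresponding annulus. This gives a finite cover $S_i\to S$ in which the attaching map lifts to a homeomorphism from $\beta_i$ onto a simple closed geodesic $C_i$.

We may assume that $C_i$ is non-separating and that $S_i$ has odd genus. To arrange this, pass to the double cover given by a non-zero class in $H^1(S_i;\Z/2)$ that vanishes on $C_i$. If $C_i$ separates, take the class to be non-zero on both sides.

Let $2k+1$ be the genus of $S_1$. Put $\Delta=\pi_1(S_1)$, with base point on $C_1$, and let $c\in\Delta$ be the class of $C_1$. We set
$$
\LL_n=\{L<\Delta:\ [\Delta:L]=n,\ c\in L\}.
$$
For $L\in\LL_n$, let $S_L\to S_1$ be the corresponding cover. The lift $C_L$ of $C_1$ through the base point has degree one. It is non-separating, because its homology class maps to that of $C_1$.

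Cut the surfaces $S_L,S_2,\dots,S_r$ along $C_L,C_2,\dots,C_r$. The $i$-th cut surface is connected and is bounded by two copies of $\beta_i$. It lies to the right of one copy and to the left of the other. Take two copies $F^+$ and $F^-$ of $F_0$, and for every $i$ glue the first copy of $\beta_i$ to $F^+$ and the second to $F^-$. We obtain a connected closed hyperbolic surface $\Sigma_L$, which is oriented once the orientation of $F^-$ is reversed. Since $\chi(S_L)=-4kn$, we have
\begin{equation}\label{genus}
\operatorname{genus}(\Sigma_L)=2kn+g_0,
\end{equation}
where $g_0$ is independent of $n$ and $L$.

\begin{remark}
This imitates the tubing construction of \cite{FF,CLR}, in which two copies of a surface are joined by annuli coming from boundary tori. Here the cut surfaces replace the annuli. The complex $X$ is likewise an analogue of the tubed surfaces of \cite{BC}.
\end{remark}

The covering projections to $S$ and the identifications $F^\pm=F_0$ define a map $\Sigma_L\to X$. This map is locally an isometric embedding. That is clear away from the gluing curves. A small disc centered on a gluing curve is sent to the union of a half-disc in $S$ and a half-disc in $F$ along their common diameter, and this union is an isometrically embedded disc. So $(*)$ applies to $\Sigma_L$, as it does to $S$.

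Fix a component $\wt S$ of the preimage of $S$ in $\wt X$. It is a convex copy of $\Ha$, which we regard as the universal cover of $S_1$, with deck group $\Delta$. Let $\ell\subset\wt S$ be the oriented axis of $c$. Let $R_L$ be the closure of the component of $\wt S\setminus L\ell$ that lies immediately to the left of $\ell$. Then $R_L$ is the universal cover of $S_L$ cut along $C_L$, and its inclusion in $\wt X$ extends to a lift of $\Sigma_L\to X$. The image of this lift is a convex copy $\Pi_L\subset\wt X$ of $\Ha$. The lift identifies $\pi_1(\Sigma_L)$ with a surface subgroup
$$
Q_L<\pi_1(X)<\Gamma
$$
such that $\Pi_L/Q_L=\Sigma_L$. Note that every $\Pi_L$ contains $\ell$.

\subsection{Limit sets and commensurability}

As in \cite[Section 3]{Masters}, we tell covers apart by the universal cover of the cut surface.

\begin{lemma}\label{lem-recover}
The limit set $\Lambda(Q_L)$ determines $L$.
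\end{lemma}

\begin{proof}
The map $\phi$ induces an injection $\partial\wt X\to\partial\Ho$ \cite[III.H.3.9]{BH}, which takes $\partial\Pi_L$ onto $\Lambda(Q_L)$. Two ideal points of a $\mathrm{CAT}(-1)$ space are joined by only one geodesic, so $\Pi_L$ is the union of the geodesics with both ends in $\partial\Pi_L$. Thus $\Lambda(Q_L)$ determines $\Pi_L$.

The part of $\Sigma_L$ that maps to $S$ is the disjoint union of the cut surfaces. Hence $R_L$ is a component of the part of $\Pi_L$ that lies over $S$. The set $\Pi_L\cap\wt S$ lies over $S$, contains $R_L$, and is connected because it is convex. So $\Pi_L\cap\wt S=R_L$, and $\Pi_L$ determines $R_L$.

It remains to show that $L$ is generated by
$$
E=\{\mu\in\Delta:\ \mu\ell\subset\partial R_L\}.
$$
We have $E\subset L$, since $\partial R_L\subset L\ell$ and the stabilizer of $\ell$ in $\Delta$ is $\langle c\rangle\subset L$. As $C_L$ is non-separating, the $L$-translates of $R_L$ form a locally finite tiling of $\wt S$. So $L$ is generated by those $\lambda\in L$ for which $\lambda R_L$ meets $R_L$. For such $\lambda$ the two tiles have a common boundary line $\mu\ell$. Then $\mu$ and $\lambda^{-1}\mu$ both lie in $E$, and so $\lambda\in\langle E\rangle$.
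\end{proof}

\begin{lemma}\label{lem-mult}
There is a constant $C$ such that, for every $n$, a commensurability class contains $Q_L$ for at most $Cn$ elements $L\in\LL_n$.
\end{lemma}

\begin{proof}
All bounds in this proof are independent of $n$ and $L$. Choose a point $z\in\phi(\ell)$, and fix $L\in\LL_n$. Suppose that $L'\in\LL_n$ and that $Q_{L'}$ is in the class of $Q_L$. Then $\gamma\Lambda(Q_{L'})=\Lambda(Q_L)$ for some $\gamma\in\Gamma$. The coset $Q_L\gamma$ determines $\gamma^{-1}\Lambda(Q_L)$, and hence determines $L'$ by Lemma \ref{lem-recover}. So it is enough to show that only $O(n)$ cosets occur.

Since $\ell\subset\Pi_{L'}$, the quasigeodesic $\gamma\phi(\ell)$ has both ends in $\Lambda(Q_L)$. It therefore has the same ends as $\phi(\ell')$, for some geodesic $\ell'\subset\Pi_L$. By the stability of quasigeodesics, $\gamma z$ is within a bounded distance of $\phi(\Pi_L)$.

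The surface $\Sigma_L$ has area $O(n)$ by (\ref{genus}). Its injectivity radius is bounded below, because $\pi_1(X)$ acts freely and cocompactly on $\wt X$. So $\Sigma_L$ is covered by $O(n)$ discs of radius one. It follows that there are $O(n)$ balls of bounded radius in $\Ho$, depending only on $L$, such that $q\gamma z$ lies in one of them for some $q\in Q_L$. Each ball contains a bounded number of points of $\Gamma z$, so there are $O(n)$ possibilities for $q\gamma$.
\end{proof}

\subsection{Counting the covers}

The asymptotic number of index $n$ subgroups of a surface group is found in \cite{MP}. We can afford to lose an exponential factor, and then an elementary count suffices. It uses the familiar device of sending one generator to a fixed $n$-cycle.

\begin{lemma}\label{lem-count}
For every $n\ge1$ we have $|\LL_n|\ge 4^{-n}\big((n-1)!\big)^{4k}$.
\end{lemma}

\begin{proof}
For a tuple $\mathbf a=(a_1,\dots,a_{2k})$ write $w(\mathbf a)=[a_1,a_2]\cdots[a_{2k-1},a_{2k}]$. Since $C_1$ is non-separating, $\Delta$ has standard generators $\mathbf a,x,t,\mathbf b$ with $a_1=c$, subject to the relation $w(\mathbf a)\,xtx^{-1}t^{-1}\,w(\mathbf b)=1$. Replace $\mathbf b$ by the generators $a'_i=t^{-1}b_{2k+1-i}\,t$. Then $w(\mathbf a')=t^{-1}w(\mathbf b)^{-1}t$, and the relation becomes
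\begin{equation}\label{relation}
w(\mathbf a)\,x=t\,\big(w(\mathbf a')\,x\big)\,t^{-1}.
\end{equation}

Let $\sigma=(1\,2\,\cdots\,n)\in\Sym(n)$. There are $((n-1)!)^{2k}$ tuples $\alpha$ of $2k$ permutations that all fix $1$, and $\Sym(n)$ has at most $2^n$ conjugacy classes. So there is a set $U$ of at least $2^{-n}((n-1)!)^{2k}$ such tuples for which the permutations $w(\alpha)\sigma$ are all conjugate. Given $(\alpha,\alpha')\in U\times U$, send $\mathbf a,\mathbf a',x$ to $\alpha,\alpha',\sigma$, and choose the image of $t$ so that (\ref{relation}) holds.

This defines a transitive action of $\Delta$ on $\{1,\dots,n\}$ in which $c$ fixes $1$. The stabilizer $L$ of $1$ therefore belongs to $\LL_n$. It determines the action, because $\mu\in\Delta$ takes $i$ to $j$ exactly when $x^{1-j}\mu x^{i-1}\in L$. Hence $|\LL_n|\ge|U|^2$.
\end{proof}

We can now finish the proof of Theorem \ref{thm-main}. For large $g$ let $n=\lfloor(g-g_0)/(2k)\rfloor$. By (\ref{genus}), the groups $Q_L$ with $L\in\LL_n$ have genus at most $g$. Lemmas \ref{lem-mult} and \ref{lem-count} give
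$$
s_1(M,g)\ge\frac{\big((n-1)!\big)^{4k}}{Cn\,4^n}.
$$
Since $2kn=g-O(1)$, Stirling's formula yields
$$
\log s_1(M,g)\ge 4kn\log n-O(n)=2g\log g-O(g).
$$
Thus $s_1(M,g)\ge(c_1g)^{2g}$ for some $c_1>0$ and all large $g$. Conjugate subgroups lie in the same commensurability class, so $s_1(M,g)\le s_2(M,g)$, and (\ref{upper}) completes the proof. \qed

\begin{remark}
In Sections \ref{sec-amalgam} and \ref{sec-lower} the compactness of $M$ is used only through Theorem \ref{thm-km}, which Cooper and Futer \cite{CF} extended to manifolds of finite volume. The groups $Q_L$ are convex cocompact, hence quasifuchsian. So the same argument also gives the lower bound of \cite{HRW} for cusped manifolds.
\end{remark}

\end{document}
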